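\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{times,microtype,enumitem}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{introthm}{Theorem}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{convention}[equation]{Convention}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bA}{\mathbf A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\fA}{\mathfrak A}
\newcommand{\wt}{\widetilde}
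\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator*{\colim}{colim}

\title{\large\bf Instantons, Bifurcations and Rational Homology Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Miller Eismeier attached equivariant instanton homology groups $I^\bullet(Y,\pi;R)$ to a rational homology 3-sphere $Y$, a choice $\pi$ of metric and perturbation, and a PID $R$. Daemi and Miller Eismeier proved that these do not depend on $\pi$, using obstructed gluing theory to invert the continuation map across a wall.

We give a short proof which constructs no inverse and uses no obstructed moduli space. For two perturbations close to a suitable wall, the continuation map respects the Chern--Simons filtration. On the associated graded complex it is an isomorphism away from one abelian orbit and one irreducible orbit bifurcating from it. That remaining piece is handled by computing the Euler number of a line bundle over a surface.
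\end{abstract}

\tableofcontents

\section{Introduction}

Floer's instanton homology \cite{Fl} is the Morse homology of the Chern--Simons functional on the irreducible $SU(2)$-connections over an integer homology sphere. A rational homology sphere $Y$ may also carry abelian flat connections, and irreducible critical points can be born from these as the perturbation varies. The remedy, proposed by Austin and Braam \cite{AB} and carried out over any PID by Miller Eismeier \cite{M}, is to do $SO(3)$-equivariant Morse theory on the space of framed connections. The outcome is a complex $\wt C(Y,\pi)$, from which groups $I^\bullet(Y,\pi;R)$ are obtained algebraically. Here $\pi$ stands for a metric and a regular perturbation. This article gives a new proof of the following theorem of Daemi and Miller Eismeier \cite[Theorem 1]{DME}.

\begin{introthm}\label{thm:intro}
Let $R$ be a PID and $Y$ an oriented rational homology 3-sphere. The $\Z/8$-graded $H^{-*}(BSO(3);R)$-modules
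\[I^+(Y,\pi;R),\qquad I^-(Y,\pi;R),\qquad I^\infty(Y,\pi;R)\]
are independent of $\pi$ up to canonical isomorphism, and so is the exact triangle
\[\cdots\xrightarrow{[-4]} I^+\xrightarrow{[3]} I^-\longrightarrow I^\infty\xrightarrow{[-4]}\cdots.\]
They are therefore invariants of the oriented homeomorphism type of $Y$. The map $I^-\to I^\infty$ respects the module structures, and so do the other two maps if $2$ is zero or a unit in $R$.
\end{introthm}

Theorem \ref{thm:main} below is the version for all weakly admissible bundles, and it includes the non-equivariant group $\wt I$.

The module structures and the triangle are constructed in \cite{M} for each $\pi$, so the issue is independence of $\pi$. The space of perturbations is divided into chambers by walls, on which some abelian flat connection $\rho$ is degenerate. Across a wall there is a continuation map $\varphi$ in only one direction. In the other direction, the reducible instanton from $\rho$ to itself has negative normal index and cannot be made regular.

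The proof in \cite{DME}, which to our knowledge is the only earlier one, builds a map in this second direction. Obstructed gluing theory describes the moduli spaces near the obstructed broken instantons, and the moduli spaces are then cut and modified. They define a map into a suspension of the instanton flow category, and two further families of modified moduli spaces show that it is a homotopy equivalence. A new theory of geometric chains is developed to accommodate these spaces. Obstruction bundles were used earlier by Marcolli and Wang \cite{MW} for the same problem in Seiberg--Witten theory.

\subsection*{The idea of the proof}

We check directly that $\varphi$ is an isomorphism on homology. Since the groups are already known to be constant within a chamber, we may decide where to cross the wall. We cross at a point where exactly one irreducible orbit $\beta$ bifurcates from $\rho$, and we compare two perturbations very close to that point. Then $\varphi$ preserves a filtration by Chern--Simons values, and only one summand of the associated graded mapping cone is not visibly acyclic. It is built from the two copies $\rho_\pm$ of $\rho$ and from $\beta$:
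\[C_*(\rho_-)\longrightarrow C_*(\beta)\longrightarrow C_*(\rho_+),\qquad \rho_\pm\cong S^2,\quad \beta\cong SO(3).\]
No instanton has to be constructed to determine this complex. Modulo $SO(3)$, the continuation solutions from $\rho_-$ to $\rho_+$ form a compact 1-manifold, one of whose boundary points is the unique reducible solution. All other boundary points are broken at $\beta$. This forces the complex to reproduce the Gysin sequence of $SO(3)\to S^2$, which is exact.

\subsection*{Related work}

Several ingredients have a history. The reduction to adjacent chambers is taken from \cite{DME}. So is the role of the circle bundle $SO(3)\to S^2$: its mapping cone is the model for the suspension introduced there, and our orbit $\beta$ is a geometric counterpart of the object which that construction adds formally. Localizing solutions of small energy goes back to Floer \cite{Fl2}. Testing a map on the associated graded of an energy filtration is a standard device; see \cite{SC} for an equivariant example. The bifurcation is the classical one from a simple eigenvalue \cite{CR}, studied for perturbed flat connections in \cite{Her,BH,BZ}. Counting the boundary points of a 1-dimensional moduli space containing a reducible is an argument of Fintushel and Stern \cite{FS}. Our contribution is to see that these together make the obstructed direction unnecessary.

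We do not reprove the functoriality of $I^\bullet$ under general cobordisms, which is a separate theorem of \cite{DME}. Obstructed gluing and suspension are used for that purpose both there and in \cite{DLM}.

\section{An overview of the argument}\label{sec:overview}

This section lists what we take from the literature: standard analytic properties of holonomy perturbations, and the construction of the groups and of the unobstructed continuation maps in \cite{M}. We follow the conventions of \cite{DME}.

\subsection*{Bundles and perturbations}

Let $Y$ be a closed, connected, oriented Riemannian 3-manifold with a basepoint, and let $w$ be a 1-cycle, dual to $c_1$ of a $U(2)$-bundle. The pair $(Y,w)$ is \emph{weakly admissible} if $b_1(Y)=0$ or if $w$ has odd intersection with some closed oriented surface. Write $\cB$ for the space of $L^2_k$ connections with fixed determinant, modulo determinant-one gauge transformations. Over it lies the space $\wt\cB$ of framed connections, with $\wt\cB/SO(3)=\cB$. A connection is \emph{irreducible}, \emph{abelian} or \emph{central} according as its orbit is $SO(3)$, $S^2$ or a point; the last two types are \emph{reducible}. There are finitely many reducible flat connections, and none unless $b_1(Y)=0$. We write $\fA$ for the set of abelian ones.

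A \emph{cylinder function} has the form $A\mapsto\int_{D^2}f(\Hol_xA)\,\mu(x)$. Here $\Hol_xA\in SU(2)^n$ records the holonomies, normalized to determinant one, along the strands $S^1\times\{x\}$ of $n$ immersed solid tori which agree near a common base disc. The function $f$ is smooth and conjugation invariant, and $\mu$ is a non-negative bump form of integral one. We use cylinder functions which vanish on all reducible connections and near the central ones. Weighted sums of a countable dense family of these form a Banach space $\cP$ of perturbations; we add finitely many functions to the family whenever convenient. Put $\cL_\pi=CS+\pi$. By a critical point of $\pi$ we mean one of $\cL_\pi$. The reducible critical points are the reducible flat connections, and the central ones are nondegenerate.

The following facts may be found in \cite[Section 5.5]{Don}, \cite[Section 3]{KM} and \cite[Chapter 3]{M}.
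\begin{enumerate}[label=(P\arabic*)]
\item The gradient $\nabla\pi$ is a smooth map $L^2_k\to L^2_k$. The quantities $|\pi(A)|$ and $\|\nabla\pi(A)\|_{L^\infty}$, and the $L^2$ operator norm of the Hessian of $\pi$ at $A$, are at most $C\|\pi\|$, with $C$ independent of $A$.
\item If $\pi_n\to\pi$ and $A_n$ is a critical point of $\pi_n$, then a subsequence converges in $\cB$ to a critical point of $\pi$.
\item Two connections whose holonomies around every finite family of based loops are conjugate are gauge equivalent. If the derivative at $A$ of every such holonomy map in a direction $a$ is tangent to the conjugacy class, then $a\in\operatorname{im}d_A$.
\end{enumerate}
We shall also use the weaker $C^0$ topology on $\cB$. Holonomy is continuous in this topology, which is therefore Hausdorff.

\subsection*{Signature data}

Let $\rho\in\fA$, with stabilizer the circle $T\subset SO(3)$. The Coulomb slice at $\rho$ splits as $\ker d_\rho^*=V^0\oplus V$, where $T$ acts trivially on $V^0$ and with weight one on the complex vector space $V$. On $V^0$ the Hessian of $\cL_\pi$ does not depend on $\pi$, and it is invertible since $b_1(Y)=0$. On $V$ it is a complex linear self-adjoint operator $H_\pi$, with discrete spectrum unbounded in both directions. The kernel of $H_0$ is the twisted cohomology group $H^1(Y;\C_\rho)$. List the eigenvalues with complex multiplicity as continuous functions
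\[\cdots\le\lambda_j(\pi)\le\lambda_{j+1}(\pi)\le\cdots\qquad(j\in\Z)\]
on $\cP$, normalized by $\lambda_0(0)<0\le\lambda_1(0)$. If $\lambda_j(\pi)<0<\lambda_{j+1}(\pi)$, set
\[\sigma_\pi(\rho)=\dim_\R H^1(Y;\C_\rho)-4j.\]
The function $\sigma_\pi:\fA\to2\Z$ is the \emph{signature data} of $\pi$. It increases by $4\delta_\rho$ when one eigenvalue at $\rho$ passes from negative to positive.

\subsection*{The equations on the cylinder}

Let $\pi_s$ be a smooth path in $\cP$, equal to $\pi$ for $s\ll0$ and to $\pi'$ for $s\gg0$. In temporal gauge, the perturbed ASD equation for a connection $\bA=(A(s))$ on $\R\times Y$ is
\begin{equation}\label{eq:asd}
\dot A=-\nabla\cL_{\pi_s}(A)+v(\bA).
\end{equation}
The term $v$ is an \emph{interior perturbation}, as in \cite[Section 3]{K} and \cite[Chapter 4]{M}. It is supported on a fixed compact set and satisfies $\|v(\bA)\|_{L^\infty}\le C\|v\|$. When $\pi_s$ is constant and $v=0$, a nonconstant solution is called a \emph{trajectory}.

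We pass to the infinite cyclic cover of $\wt\cB$ on which $CS$ is real-valued, and a \emph{critical orbit} always means an orbit in this cover. The generating deck transformation adds a period $c_0>0$ to $CS$. Along a solution of \eqref{eq:asd} we have $\frac{d}{ds}\cL_{\pi_s}(A)=\langle v-\dot A,\dot A\rangle+\dot\pi_s(A)$. Hence the energy $\cE(\bA)=\int\|\dot A\|^2_{L^2}\,ds$ of a solution from $\alpha$ to $\alpha'$ satisfies
\begin{equation}\label{eq:energy}
\tfrac12\cE(\bA)\le\cL_\pi(\alpha)-\cL_{\pi'}(\alpha')+\int\sup|\dot\pi_s|\,ds+\tfrac12\|v(\bA)\|^2_{L^2}.
\end{equation}

By (P1), solutions for bounded perturbations obey $|F_\bA|\le2|\dot A|+C$ pointwise, so their curvature cannot concentrate if $\cE$ is below a fixed constant $\eps_0>0$. The usual compactness theorem (\cite[Section 5.1]{Don}, \cite[Section 3]{K}, \cite[Chapter 4]{M}) then reads as follows.
\begin{enumerate}[label=(P\arabic*),start=4]
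\item Let $\bA_n$ be solutions with $\cE(\bA_n)\le\eps_0$, for uniformly convergent paths $\pi^n_s$ and for $v_n\to0$. A subsequence converges modulo gauge, in $L^p_{1,\mathrm{loc}}$ for all $p<\infty$, to a solution of the limiting equation. If the path and the limits $\alpha,\alpha'$ are fixed, and all critical orbits at the two ends are nondegenerate, then a subsequence chain-converges to a broken solution from $\alpha$ to $\alpha'$. If that limit is unbroken, the convergence holds in the configuration space of the cylinder.
\end{enumerate}

\subsection*{Review of the equivariant theory}

For an orbit $\alpha$, let $C_*(\alpha)$ be its complex of geometric chains \cite[Chapter 6]{M}. This is a bounded complex of free abelian groups which computes singular homology, and in which a closed oriented manifold mapping to $\alpha$, possibly cut into pieces, represents its usual class. The model of \cite{DME} may be used equally well. Coefficients in $R$ are obtained by extension of scalars.

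A perturbation is \emph{regular} if its critical orbits are nondegenerate and its trajectories are cut out transversely. Statements about moduli spaces refer to the bounded range of dimensions used in the construction, which includes all dimensions up to $4$.

\begin{theorem}[{\cite[Chapters 4--6]{M}}]\label{thm:M}
Let $(Y,w)$ be weakly admissible.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Regular perturbations are open and dense in $\cP$. For regular $\pi$ each critical orbit has an index $i(\alpha)\in\Z$, which the deck transformation raises by $8$. The space $\breve M(\alpha,\beta)$ of possibly broken framed trajectories modulo translation has dimension $\dim\alpha+i(\alpha)-i(\beta)-1$. The formulas
\[\wt C(\pi)=\bigoplus_\alpha C_*(\alpha)[i(\alpha)],\qquad dP=\partial P+\sum_\beta\pm P\times_\alpha\breve M(\alpha,\beta)\]
define an $8$-periodic dg-module over $C_*(SO(3))$.

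\item Suppose $\pi,\pi'$ are regular and $\sigma_\pi\le\sigma_{\pi'}$. There are arbitrarily small $v$ for which \eqref{eq:asd} is regular. The space $M(\alpha,\alpha')$ of possibly broken framed solutions is then a compact topological $SO(3)$-manifold with corners, of dimension $\dim\alpha+i(\alpha)-i(\alpha')$, with smooth strata and equivariant collars. It has equivariant endpoint maps $e_-,e_+$ to $\alpha,\alpha'$, and the fibers of $e_-$ are oriented. Its boundary faces are
\[\breve M(\alpha,\beta)\times_\beta M(\beta,\alpha')\qquad\text{and}\qquad M(\alpha,\beta')\times_{\beta'}\breve M(\beta',\alpha'),\]
with the signs which make $\varphi_{\pi\to\pi'}(P)=\sum_{\alpha'}P\times_\alpha M(\alpha,\alpha')$ a map of dg-modules.

\item In \textup{(ii)}, the reducible solutions consist of one orbit for each reducible critical orbit $\alpha$. It runs from $\alpha$ to $\alpha$, and $e_\pm$ are diffeomorphisms on it. The index of $\alpha$ for $\pi$ exceeds its index for $\pi'$ by $\frac12(\sigma_{\pi'}(\alpha)-\sigma_\pi(\alpha))$ if $\alpha$ is abelian, and by $0$ if $\alpha$ is central.

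\item The continuation map $\varphi_{\pi\to\pi'}$ is also defined when $\pi,\pi'$ use different metrics, provided $\sigma_\pi\le\sigma_{\pi'}$. Up to equivariant homotopy it is independent of choices, $\varphi_{\pi\to\pi}$ is the identity, and $\varphi_{\pi'\to\pi''}\varphi_{\pi\to\pi'}=\varphi_{\pi\to\pi''}$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rmk:conventions}
The perturbations in \cite{M} are small, in order to control the reducibles. Following \cite{DME}, we obtain this control by making them vanish on the reducibles, and so allow a larger set of chambers. Our proof can also be run entirely with small perturbations; see Remark \ref{rmk:small}.

It is customary to take a path $\pi_s$ which turns $\pi$ off before turning $\pi'$ on, whereas we shall interpolate linearly. This is immaterial. Any two paths are linearly homotopic, and the reducible solutions and their indices do not change along the homotopy, so the transversality argument and chain homotopy of \cite{M} apply. The same comparison, with the constant path, identifies $\varphi_{\pi\to\pi}$ with the identity.
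\end{remark}

The bar, cobar and Tate constructions $C^+,C^-,C^\infty$ are functors on dg-modules over $C_*(SO(3);R)$. For a PID $R$ they are exact and preserve quasi-isomorphisms (\cite[Appendix]{M}, \cite[Section 5]{Helle}). Let $F_p\subset\wt C(\pi;R)$ be the submodule formed by the orbits of index at most $p$. One defines
\begin{equation}\label{eq:completion}
I^\bullet(Y,w,\pi;R)=H\Big(\lim_{q\to-\infty}\ \colim_{p\to\infty}\ C^\bullet(F_p/F_q)\Big).
\end{equation}
We also allow $C^\bullet$ to be the identity functor. Since the filtration is finite in each degree, this gives the $H_*(SO(3);R)$-module $\wt I=H(\wt C)$. By the same references, for each $\pi$ these groups have the module structures and the exact triangle described in Theorem \ref{thm:intro}. Continuation maps respect all of this structure, and the relations in Theorem \ref{thm:M}(iv) become equalities on $I^\bullet$. In particular, $\varphi_{\pi\to\pi'}$ induces isomorphisms when $\sigma_\pi=\sigma_{\pi'}$.

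\subsection*{The result and the plan of the proof}

\begin{theorem}\label{thm:main}
Let $(Y,w)$ be weakly admissible and $R$ a PID. If $\sigma_\pi\le\sigma_{\pi'}$, then $\varphi_{\pi\to\pi'}$ induces an isomorphism on each of $\wt I$, $I^+$, $I^-$ and $I^\infty$. These maps extend uniquely to a transitive system of isomorphisms between the groups for all metrics and regular perturbations, compatible with the gradings, module structures and exact triangles.
\end{theorem}

In Section \ref{sec:wall} we choose a convenient point on the wall between two adjacent chambers. In Section \ref{sec:local} we filter the continuation map near that point and show that its associated graded map is a quasi-isomorphism. Section \ref{sec:invariance} deduces Theorems \ref{thm:main} and \ref{thm:intro}. If $\fA$ is empty there is nothing to prove, so we assume $b_1(Y)=0$.

\section{Perturbations near an abelian connection}\label{sec:wall}

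Throughout this section the metric and $\rho\in\fA$ are fixed.

\subsection{Prescribing the Hessian}

For a compact set $S\subset\cB\setminus\{\rho\}$, let $\cP_S$ be the vector space of those finite sums of our cylinder functions which vanish on a $C^0$-neighborhood of $S$.

\begin{lemma}\label{lem:supply}
Let $K\subset V$ be a finite-dimensional complex subspace.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every Hermitian form on $K$ is the restriction of the Hessian at $\rho$ of an element of $\cP_S$.
\item If $K$ is a line, there is $q\in\cP_S$ with zero 3-jet at $\rho$ such that $q(\rho+z)=|z|^4+O(|z|^5)$ for $z\in K$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (P3) and compactness, there are finitely many loops such that $p=\Hol(\rho)\in SU(2)^n$ is not central, its conjugacy class misses $\Hol(S)$, and the derivative of $\Hol$ embeds $K$ in the normal space to that class. This normal space is $\R^n\oplus\C^{n-1}$, with $T$ acting by scalars on the second summand. By equivariance $K$ embeds complex linearly in $\C^{n-1}$. In a small slice at $p$, the commuting tuples are exactly the points of $\R^n$.

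Given a Hermitian quadratic form $Q$ on $\C^{n-1}$, multiply it by a non-negative invariant bump function on the slice, equal to $1$ near $p$. Extend the product to a conjugation invariant function $f_Q$. This vanishes on commuting tuples, near the central tuples, and near $\Hol(S)$. Now thicken the loops. As the support of $\mu$ shrinks to the center of $D^2$, the cylinder function of $f_Q$ eventually lies in $\cP_S$, and its Hessian on $K$ tends to $2Q|_K$. The forms which occur in (i) are thus a dense linear subspace of a finite-dimensional space, which proves (i).

For (ii) take $Q$ positive definite. Each function $A\mapsto f_Q(\Hol_xA)$ is non-negative and zero at $\rho$, so it has zero 1-jet there. For small $x$ its quadratic part on $K$ is a positive multiple of $|z|^2$. A multiple of the cylinder function of $f_Q^2$ is therefore as required.
\end{proof}

\begin{lemma}\label{lem:localize}
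For every regular $\pi$ there is $\pi^\rho\in\cP$ which vanishes near all reducible flat connections other than $\rho$, is nondegenerate at $\rho$, and has $\sigma_{\pi^\rho}(\rho)=\sigma_\pi(\rho)$.
\end{lemma}

\begin{proof}
Truncating the series, we may assume by (P1) that $\pi$ is a finite sum of cylinder functions. To the solid tori of each summand add further ones, with the same base disc, whose cores generate $\pi_1(Y)$. The reducible flat connections now have pairwise non-conjugate holonomies, and by flatness the conjugacy classes do not depend on $x\in D^2$. Multiply the function $f$ of the summand by an invariant function equal to $1$ near the class of $\rho$ and to $0$ near the other classes. This does not change the summand near $\rho$.
\end{proof}

Adding such perturbations over $\rho\in\fA$, and moving to a nearby regular perturbation, we see that for a fixed metric the signature data of regular perturbations are closed under pointwise maximum.

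\subsection{A model wall}

\begin{prop}\label{prop:wall}
Suppose $\pi,\pi'$ are regular and $\sigma_\pi(\rho)<\sigma_{\pi'}(\rho)$. There are $\pi_*,h\in\cP$ and a neighborhood of $\rho$ in $\cB$ such that the following hold for all small $t>0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The point $\rho$ is an isolated critical point of $\pi_*$, and $h\in\cP_S$, where $S\subset\cB$ is the compact set of all other critical points of $\pi_*$.
\item The reducible critical points of $\pi_*-th$ and $\pi_*+th$ are nondegenerate, and the signature data are $\sigma_\pi$ and $\sigma_\pi+4\delta_\rho$ respectively.
\item In the given neighborhood, one of $\pi_*\pm th$ has no critical point except $\rho$. The other has exactly one more, $\beta_t$, which is irreducible and nondegenerate and tends to $\rho$ as $t\to0$.
\end{enumerate}
\end{prop}

\begin{proof}
We first arrange a simple zero eigenvalue. Let $\lambda_j(\pi)<0<\lambda_{j+1}(\pi)$. Then $\lambda_j(\pi^\rho)<0<\lambda_j((\pi')^\rho)$, so $\lambda_j$ vanishes at a point $\pi_1$ of the segment between these two perturbations. Let $\lambda_m(\pi_1)$, for $j_0\le m\le j_1$, be the zero eigenvalues. By Lemma \ref{lem:supply}(i) there are $h_1,h_2$, vanishing near the other reducible flat connections, whose Hessians on $\ker H_{\pi_1}$ are $\operatorname{diag}(j_0-j,\dots,j_1-j)$ and the identity. First-order perturbation theory gives
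\[\lambda_m\big(\pi_1+\delta(h_1+uh_2)\big)=\delta(m-j+u)+O(\delta^2),\qquad j_0\le m\le j_1,\]
uniformly for $|u|\le\frac12$. For small $\delta>0$ there is therefore a value of $u$ at which $\lambda_j$ vanishes and no other eigenvalue does. To this perturbation add $\sum_{\rho'\in\fA\setminus\{\rho\}}\pi^{\rho'}$, and call the result $\pi_2$. Then $K=\ker H_{\pi_2}$ is a complex line. Every other $\rho'\in\fA$ is nondegenerate for $\pi_2$, with signature $\sigma_\pi(\rho')$.

Next we apply Lyapunov--Schmidt reduction in the Coulomb slice. The Hessian is invertible on the orthogonal complement $K^\perp$ of $K$ in $V^0\oplus V$. For $\varpi$ near $\pi_2$ and small $z\in K$, there is thus a unique small $y=y_\varpi(z)\in K^\perp$ at which $y\mapsto\cL_\varpi(\rho+z+y)$ is critical. It is smooth in $(\varpi,z)$ and $T$-equivariant. By invariance we may write
\[\cL_\varpi\big(\rho+z+y_\varpi(z)\big)=g_\varpi(|z|^2)\]
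with $g$ smooth. The critical points of $\varpi$ near $\rho$ correspond to the critical $T$-orbits of this function of $z$, and nondegeneracy corresponds to nondegeneracy normal to the orbit. So the critical points other than $\rho$ correspond to the small roots $r>0$ of $g_\varpi'$. They are irreducible, and they are nondegenerate when $g_\varpi''(r)\ne0$.

We have $g'_{\pi_2}(0)=0$ and $y_{\pi_2}(z)=O(|z|^2)$. Take $q$ from Lemma \ref{lem:supply}(ii), vanishing near the other reducible flat connections. Adding $cq$ to $\pi_2$ changes $y$ by $O(|z|^3)$, and hence changes the reduced function by $c|z|^4+O(|z|^5)$. Choose a small $c$ for which $\pi_*=\pi_2+cq$ has $g''_{\pi_*}(0)\ne0$. Then $\rho$ is isolated, and $S$ is compact by (P2). Choose $h\in\cP_S$ whose Hessian on $K$ is the identity. This gives (i). Since $\lambda_j(\pi_*+th)=t+O(t^2)$, it also gives (ii).

Finally put $g(t,r)=g_{\pi_*+th}(r)$. We have $\partial_tg(0,|z|^2)=h(\rho+z+y_{\pi_*}(z))=\frac12|z|^2+O(|z|^3)$. At the origin, then,
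\[\partial_rg=0,\qquad\partial_t\partial_rg=\tfrac12,\qquad\partial_r^2g\ne0.\]
Near the origin the zero set of $\partial_rg$ is a graph $r=r(t)$ with $r(0)=0$ and $r'(0)\ne0$. Thus $r(t)$ is positive for exactly one sign of $t$, which proves (iii).
\end{proof}

The irreducible points of $S$ may be degenerate. We will not need to know the index of $\beta_t$, or on which side of the wall it appears.

\section{The continuation map across a wall}\label{sec:local}

\begin{convention}
In this section $\pi_*$, $h$ and $S$ are as in Proposition \ref{prop:wall}. We fix disjoint $C^0$-open sets $U\supset S$ and $U_\rho\ni\rho$ in $\cB$ with $h|_U=0$.
\end{convention}

\subsection{Instantons of small energy}

\begin{lemma}\label{lem:confine}
There is a positive $\eps<\min(\eps_0,c_0)$ with the following property. If $v=0$ and $\sup_s\|\pi_s-\pi_*\|\le\eps$, then every solution of \eqref{eq:asd} with $\cE\le\eps$ stays in $U$ for all time, or stays in $U_\rho$ for all time.
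\end{lemma}

\begin{proof}
By connectedness it suffices to keep the solution in $U\cup U_\rho$. If no $\eps$ achieves this, then after translation there are solutions $\bA_n$ with $\pi^n_s\to\pi_*$ uniformly, $\cE(\bA_n)\to0$ and $[A_n(0)]\notin U\cup U_\rho$. By (P4) a subsequence converges locally in $L^p_1$, and so in $C^0$, to a solution for $\pi_*$ of zero energy. This is constant at a point of $S\cup\{\rho\}$, a contradiction.
\end{proof}

\begin{construction}\label{con:pm}
By (P2), for small $t>0$ every critical point of $\pi_*\pm th$ outside $U$ is close to $\rho$ in $\cB$, and so is $\rho$ or $\beta_t$. Fix $t$ so small that, in addition, $\beta_t\in U_\rho$, $\|th\|<\eps$, $2t\sup|h|<\eps/8$, and the critical values at neighboring lifts of $\beta_t$ and $\rho$ differ by less than $\eps/8$.

Since regular perturbations are open and dense, there are arbitrarily small $\eta\in\cP$ such that both
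\[\pi_\pm=\pi_*+\eta\pm th\]
are regular. Take $\eta$ so small that $\|\eta\|+\|th\|<\eps$, the signature data are unchanged, and the above description of the critical points outside $U$ and of their values persists. This is possible by (P2) and the implicit function theorem, as those points are nondegenerate. Write $\beta$ for the continuation of $\beta_t$.

We define $\varphi=\varphi_{\pi_-\to\pi_+}$ using the path $\pi_s=\pi_*+\eta+\tau(s)h$, where $\tau$ increases monotonically from $-t$ to $t$. Solutions of \eqref{eq:asd} for this path are called \emph{continuation solutions}. The term $v$ is chosen last.
\end{construction}

Put $\cL=CS+\pi_*+\eta$. Over $U$, all the functionals $\cL_{\pi_s}$ are equal to $\cL$.

\begin{definition}
We group the critical orbits of $\pi_-$ and $\pi_+$ into \emph{clusters}, each with a \emph{level} $\ell$. A critical orbit $\alpha$ of $\cL$ over $U$ is critical for both perturbations, and its two copies form an \emph{ordinary} cluster $\{\alpha_-,\alpha_+\}$ of level $\cL(\alpha)$. The two copies of a lift of $\rho$, with the neighboring lift of $\beta$, form a \emph{special} cluster $\{\rho_-,\beta,\rho_+\}$ of level $\cL(\rho)$. The level of an orbit is that of its cluster.
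\end{definition}

\begin{prop}\label{prop:filtered}
For all sufficiently small $v$ as in Theorem \ref{thm:M}\textup{(ii)}, the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If a trajectory of $\pi_\pm$ or a continuation solution runs from $\alpha$ to $\alpha'$, then either $\ell(\alpha)>\ell(\alpha')$, or $\alpha$ and $\alpha'$ lie in the same cluster.
\item For an ordinary cluster, both endpoint maps of $M(\alpha_-,\alpha_+)$ are diffeomorphisms.
\end{enumerate}
\end{prop}

\begin{proof}
The critical value of each orbit is within $\eps/8$ of its level. So if $v$ is small enough that $\frac12\|v(\bA)\|^2_{L^2}\le\eps/8$ for all $\bA$, then \eqref{eq:energy} gives $\frac12\cE\le\ell(\alpha)-\ell(\alpha')+\frac12\eps$ for all the solutions in question. We need only consider those with $\ell(\alpha)\le\ell(\alpha')$, and these satisfy
\begin{equation}\label{eq:small}
\cE\le\eps,\qquad0\le\ell(\alpha')-\ell(\alpha)<c_0.
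\end{equation}

Suppose first that $v=0$, which includes the case of trajectories. Lemma \ref{lem:confine} applies. A solution which stays in $U$ is a downward gradient line of $\cL$ with $\cL(\alpha)\le\cL(\alpha')$, so it is constant. A solution which stays in $U_\rho$ has both limits in special clusters. Distinct special clusters differ in level by at least $c_0$, so the two clusters coincide. This proves the assertion of (i) when $v=0$.

Now take continuation solutions satisfying \eqref{eq:small} for a sequence $v_n\to0$. Up to deck transformation only finitely many pairs $(\alpha,\alpha')$ satisfy \eqref{eq:small}, so we may take the pair to be fixed. By (P4) a subsequence converges to a broken solution with $v=0$. None of its pieces raises the level, and $\ell(\alpha)\le\ell(\alpha')$, so every piece preserves the level and joins orbits in a single cluster. This proves (i) for small $v$.

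For (ii), let $\alpha$ be irreducible. No trajectory joins an orbit to itself, so for the pair $(\alpha_-,\alpha_+)$ the limit just described is unbroken and is the constant solution. The linearized operator there is $\partial_s$ plus the invertible extended Hessian at $\alpha$, and is an isomorphism. By the implicit function theorem, for small $v$ there is exactly one unframed solution from $\alpha_-$ to $\alpha_+$. Thus $M(\alpha_-,\alpha_+)$ is a single free orbit. If instead $\alpha$ is reducible, Theorem \ref{thm:M}(iii) shows that $M(\alpha_-,\alpha_+)$ has dimension $\dim\alpha<3$. It contains no free orbit, so it is the single reducible orbit.
\end{proof}

Fix such a $v$. Let $G_r^\pm\subset\wt C(\pi_\pm)$ be the sum of the $C_*(\alpha)$ with $\ell(\alpha)\le r$. By (i) these are dg-submodules and $\varphi(G_r^-)\subset G_r^+$. The levels form a discrete subset of $\R$, and the associated graded complex of the mapping cone of $\varphi$ is a direct sum with one summand for each cluster. By (ii), the summand of an ordinary cluster is the cone of an isomorphism, and is acyclic.

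\subsection{The complex of a special cluster}

\begin{prop}\label{prop:special}
The summand of a special cluster $\{\rho_-,\beta,\rho_+\}$ is acyclic.
\end{prop}

\begin{proof}
The summand is a bounded complex of free abelian groups, so it suffices to work over $\Z$. Let $X$ be the moduli space from $\rho_-$ to $\beta$, and $Z$ the one from $\beta$ to $\rho_+$. One of them consists of trajectories and the other of continuation solutions, according to the side of the wall on which $\beta$ lies. Both are free $SO(3)$-spaces, as they map to $\beta$. Let $N=M(\rho_-,\rho_+)$.

\smallskip\noindent\emph{The moduli space $N$.} By Theorem \ref{thm:M}(iii), $N$ has dimension $4$ and contains exactly one orbit of reducible solutions. By Proposition \ref{prop:filtered}(i), a broken solution in $N$ passes only through orbits of this cluster. Since trajectories strictly decrease the functional, it breaks exactly once, at $\beta$. Hence
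\begin{equation}\label{eq:boundary}
\partial N=\pm X\times_\beta Z.
\end{equation}
Fix $x\in\rho_-$ with stabilizer $T$, and let $N_x$ and $X_x$ be the fibers of $e_-$ over $x$. Then $N_x$ is a compact oriented surface with a $T$-action. The action has one fixed point, in the interior, and is free elsewhere. Thus $N_x/T$ is a compact 1-manifold whose boundary consists of the fixed point and $\partial N_x/T$. It follows that
\begin{equation}\label{eq:surface}
N_x=D\sqcup(\text{annuli})\sqcup(\text{tori}),
\end{equation}
where $D$ is a disc rotated about its center and $T$ acts freely on the other components.

In particular $\partial N\ne\varnothing$, so $X$ and $Z$ are nonempty. Each has dimension at least $3$, and $\dim X+\dim Z-3=3$ by \eqref{eq:boundary}. Both are therefore finite unions of free orbits. Let $a$ be the number of $T$-orbits in $X_x$, each counted with the sign comparing its orientation to that of $T$. Let $b$ be the signed number of points in a fiber of $Z\to\beta$. By \eqref{eq:boundary}, the signed number of $T$-orbits in $\partial N_x$ is $\pm ab$. In \eqref{eq:surface} the disc contributes $\pm1$ to this number and each annulus contributes $0$. Hence
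\[a=\pm1,\qquad b=\pm1.\]

\smallskip\noindent\emph{The first differential.} Whichever of $X$ and $Z$ consists of trajectories is nonempty, so there is no trajectory in the opposite direction. Our complex is therefore $C_*(\rho_-)\oplus C_*(\beta)\oplus C_*(\rho_+)$, with differential given, up to signs, by the geometric boundary and the fiber products with $X$, $Z$ and $N$. Filter it by the three summands. The first page of the spectral sequence is
\[H_*(\rho_-)\xrightarrow{\ X\ }H_{*+1}(\beta)\xrightarrow{\ Z\ }H_{*+1}(\rho_+),\]
where $H_*(\beta)=(\Z,\Z/2,0,\Z)$. The first map sends $[\rho_-]$ to $\pm a[\beta]$. It sends $[x]$ to $a$ times the class of a $T$-orbit, which generates $H_1(\beta)$. The second map is multiplication by $\pm b$ on $H_0$. So the second page consists of just two groups, $2\Z\cdot[x]$ and $H_2(\rho_+)\cong\Z$. It remains to show that the differential $d^2$ sends $2[x]$ to a generator.

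\smallskip\noindent\emph{The second differential.} As $H_1(\beta)=\Z/2$, two copies of $X_x\to\beta$ bound a compact oriented surface $B\to\beta$. The class $d^2(2[x])$ is represented by $\pm2N_x\pm B\times_\beta Z$, with the signs for which the boundaries cancel under \eqref{eq:boundary}. Glue the two copies of $N_x$ to $B\times_\beta Z$ to obtain a closed oriented surface $\Sigma$ with a map $e_+:\Sigma\to\rho_+$. We must show that this map has degree $\pm1$.

Let $\xi$ be the tangent bundle of $\rho_+\cong S^2$, an $SO(3)$-equivariant complex line bundle of Euler number $2$. Since $Z$ is a finite union of free orbits, $e_+^*\xi$ has an equivariant nowhere-zero section over $Z$. Pull it back to $B\times_\beta Z$. On each copy of $\partial N_x=X_x\times_\beta Z$ this gives the same $T$-equivariant section. On the annuli and tori of \eqref{eq:surface}, equivariant sections are sections of a complex line bundle over the 1-dimensional quotient, so our section extends over these components without zeros.

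Over $D$, the bundle $e_+^*\xi$ is equivariantly isomorphic to $D\times\xi_p$, where $p$ is the image of the center. The point $p\in S^2$ is fixed by $T$, so $T$ acts on $\xi_p$ with weight $\pm1$. As $T$ acts simply transitively on $\partial D$, an equivariant nowhere-zero section over $\partial D$ has winding number $\pm1$. The two copies of $D$ in $\Sigma$ have the same orientation and contribute equally. Therefore
\[2\deg(e_+)=\langle e(e_+^*\xi),[\Sigma]\rangle=\pm2.\qedhere\]
\end{proof}

\section{Invariance of equivariant instanton homology}\label{sec:invariance}

\subsection{Crossing one wall}

\begin{prop}\label{prop:onewall}
The map $\varphi_{\pi_-\to\pi_+}$ of Construction \ref{con:pm} induces an isomorphism on $\wt I$, $I^+$, $I^-$ and $I^\infty$.
\end{prop}

\begin{proof}
The summand of every cluster is acyclic, and a bounded interval contains finitely many levels. So $\varphi:G^-_r/G^-_{r'}\to G^+_r/G^+_{r'}$ is a quasi-isomorphism for all $r'<r$. It remains one after applying $C^\bullet$, and after taking the colimit as $r\to\infty$. As $r'\to-\infty$ through the integers, the mapping cones form a tower of acyclic complexes. The maps in this tower are surjective because $C^\bullet$ is exact, so its limit is acyclic. Thus $\varphi$ induces a quasi-isomorphism between the complexes
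\[\lim_{r'\to-\infty}\ \colim_{r\to\infty}\ C^\bullet(G^\pm_r/G^\pm_{r'}).\]

These are the complexes in \eqref{eq:completion}. Indeed, $i(\alpha)-8\ell(\alpha)/c_0$ is invariant under deck transformations, and so takes finitely many values. Hence the filtrations by index and by level are cofinal in one another in both directions, and they give canonically the same colimit and limit.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
All maps in this proof are the induced maps on $I^\bullet$. Suppose first that $\pi$ and $\pi'$ use the same metric, and induct on $\sum_{\rho\in\fA}(\sigma_{\pi'}(\rho)-\sigma_\pi(\rho))$. If this is zero, apply Theorem \ref{thm:M}(iv). Otherwise choose $\rho$ with $\sigma_\pi(\rho)<\sigma_{\pi'}(\rho)$. Proposition \ref{prop:wall} and Construction \ref{con:pm} give $\pi_\pm$ with $\sigma_{\pi_-}=\sigma_\pi$ and $\sigma_{\pi_+}=\sigma_\pi+4\delta_\rho\le\sigma_{\pi'}$. In the factorization
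\[\varphi_{\pi\to\pi'}=\varphi_{\pi_+\to\pi'}\circ\varphi_{\pi_-\to\pi_+}\circ\varphi_{\pi\to\pi_-},\]
the three maps are isomorphisms by induction, by Proposition \ref{prop:onewall}, and by equality of signature data, respectively.

To compare metrics, let $\sigma^0(\rho)=\dim_\R H^1(Y;\C_\rho)$. For every metric this is the signature data of a regular perturbation: by Lemma \ref{lem:supply}(i), take one which is small and has positive definite Hessian on $\ker H_0$ at each $\rho$. Fix one metric and one such perturbation $\pi^0$. Given any $\pi$, use the observation after Lemma \ref{lem:localize} to choose a regular $\bar\pi$ with the same metric and $\sigma_{\bar\pi}=\max(\sigma_\pi,\sigma^0)$. Then $\varphi_{\pi\to\bar\pi}$ is an isomorphism. So is $\varphi_{\pi^0\to\bar\pi}$, since it factors through a perturbation with signature data $\sigma^0$ and the metric of $\pi$. Set
\[\psi_\pi=\varphi_{\pi^0\to\bar\pi}^{-1}\circ\varphi_{\pi\to\bar\pi}.\]
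If $\sigma_\pi\le\sigma_{\pi'}$, then $\sigma_{\bar\pi}\le\sigma_{\bar\pi'}$, and the composition law gives
\[\psi_{\pi'}\,\varphi_{\pi\to\pi'}=\big(\varphi_{\bar\pi\to\bar\pi'}\,\varphi_{\pi^0\to\bar\pi}\big)^{-1}\varphi_{\bar\pi\to\bar\pi'}\,\varphi_{\pi\to\bar\pi}=\psi_\pi.\]
So the isomorphisms $\psi_{\pi'}^{-1}\psi_\pi$ form a transitive system which includes all continuation maps. Each is a composite of continuation maps and their inverses. The system is therefore unique, and it respects the gradings, module structures and exact triangles.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro}]
Take $w=\varnothing$, and normalize the grading so that the trivial connection has index $0$ modulo $8$. Continuation maps preserve this grading by Theorem \ref{thm:M}(iii), so Theorem \ref{thm:main} gives independence of $\pi$. An orientation-preserving diffeomorphism may be isotoped to preserve basepoints, and it then carries the construction for one manifold to the construction for the other. Finally, orientation-preservingly homeomorphic 3-manifolds are orientation-preservingly diffeomorphic.
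\end{proof}

For general $w$, the groups for fixed data depend up to isomorphism only on the adjoint $SO(3)$-bundle \cite{M}. The same argument thus gives relatively $\Z/8$-graded invariants of $Y$ and the class of $w$ in $H^2(Y;\Z/2)$.

\begin{remark}\label{rmk:small}
The small perturbations of \cite{M} have $|\sigma_\pi(\rho)|\le\dim_\R H^1(Y;\C_\rho)$. By Lemma \ref{lem:supply}(i), all signature data in this range are realized by arbitrarily small elements of $\cP$. For a wall between two such chambers we may take $\pi_1=0$, and the $\pi^{\rho'}$ arbitrarily small, in the proof of Proposition \ref{prop:wall}. Every perturbation used in the proof is then small.
\end{remark}

\subsection{Irreducible Floer homology}

The same filtration recovers the wall-crossing triangle of \cite[Theorem 2]{DME}. Let $I_*(\pi)$ be the homology of Floer's complex, generated by the irreducible critical orbits alone. Breaking along a reducible has codimension at least two in the unframed moduli spaces. So, as in \cite{Fl}, counting isolated irreducible solutions gives continuation maps on $I_*$ when $\sigma_\pi\le\sigma_{\pi'}$, and these satisfy the relations of Theorem \ref{thm:M}(iv).

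\begin{cor}
Suppose $\pi,\pi'$ are regular perturbations for one metric, with $\sigma_{\pi'}=\sigma_\pi+4\delta_\rho$. Let $n\in\Z/8$ be the index of $\rho$ for $\pi'$. There is an exact triangle
\[\cdots\longrightarrow\Z[n]\longrightarrow I_*(\pi)\longrightarrow I_*(\pi')\xrightarrow{[-1]}\Z[n]\longrightarrow\cdots.\]
\end{cor}

\begin{proof}
We may replace $\pi,\pi'$ by $\pi_-,\pi_+$. Filter the cone of the continuation map by level. By Proposition \ref{prop:filtered}, ordinary clusters contribute acyclic summands, and each special cluster contributes the single generator $\beta$. Since $\dim Z=3$ in the proof of Proposition \ref{prop:special}, this generator has degree $i(\rho_+)+1$ in the cone, on whichever side of the wall it lies. These degrees differ by multiples of $8$, so there are no further differentials. The homology of the cone is $\Z[n+1]$.
\end{proof}

\begin{thebibliography}{DLM26}

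\bibitem[AB96]{AB} D. Austin and P. Braam, \emph{Equivariant Floer theory and gluing Donaldson polynomials}, Topology \textbf{35} (1996), 167--200.

\bibitem[BZ20]{BZ} S. Bai and B. Zhang, \emph{Equivariant Cerf theory and perturbative $SU(n)$ Casson invariants}, arXiv:2009.01118.

\bibitem[BH98]{BH} H. Boden and C. Herald, \emph{The $SU(3)$ Casson invariant for integral homology 3-spheres}, J. Differential Geom. \textbf{50} (1998), 147--206.

\bibitem[CR71]{CR} M. Crandall and P. Rabinowitz, \emph{Bifurcation from simple eigenvalues}, J. Funct. Anal. \textbf{8} (1971), 321--340.

\bibitem[DLM26]{DLM} A. Daemi, X. Liu and M. Miller Eismeier, \emph{Instantons, indefinite 4-manifolds, and Dehn surgery}, arXiv:2608.27904.

\bibitem[DM22]{DME} A. Daemi and M. Miller Eismeier, \emph{Instantons and rational homology spheres}, arXiv:2210.14071.

\bibitem[Don02]{Don} S. Donaldson, \emph{Floer homology groups in Yang--Mills theory}, Cambridge Tracts in Mathematics 147, Cambridge University Press, 2002.

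\bibitem[FS84]{FS} R. Fintushel and R. Stern, \emph{$SO(3)$-connections and the topology of 4-manifolds}, J. Differential Geom. \textbf{20} (1984), 523--539.

\bibitem[Flo88]{Fl} A. Floer, \emph{An instanton-invariant for 3-manifolds}, Comm. Math. Phys. \textbf{118} (1988), 215--240.

\bibitem[Flo89]{Fl2} A. Floer, \emph{Symplectic fixed points and holomorphic spheres}, Comm. Math. Phys. \textbf{120} (1989), 575--611.

\bibitem[Hel22]{Helle} G. O. Helle, \emph{Equivariant instanton Floer homology and calculations for the binary polyhedral spaces}, arXiv:2203.09471.

\bibitem[Her94]{Her} C. Herald, \emph{Legendrian cobordism and Chern--Simons theory on 3-manifolds with boundary}, Comm. Anal. Geom. \textbf{2} (1994), 337--413.

\bibitem[Kro05]{K} P. Kronheimer, \emph{Four-manifold invariants from higher-rank bundles}, J. Differential Geom. \textbf{70} (2005), 59--112.

\bibitem[KM11]{KM} P. Kronheimer and T. Mrowka, \emph{Knot homology groups from instantons}, J. Topol. \textbf{4} (2011), 835--918.

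\bibitem[MW01]{MW} M. Marcolli and B.-L. Wang, \emph{Equivariant Seiberg--Witten Floer homology}, Comm. Anal. Geom. \textbf{9} (2001), 451--639.

\bibitem[Mil19]{M} M. Miller Eismeier, \emph{Equivariant instanton homology}, accepted in Mem. Amer. Math. Soc., arXiv:1907.01091.

\bibitem[SC25]{SC} J. Sampietro Christ, \emph{Equivariant Floer homology is isomorphic to reduced Floer homology}, arXiv:2505.02647.

\end{thebibliography}
\end{document}
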